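\documentclass[10pt, reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathrm{f}}
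\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{$p$-adic Asai $L$-functions without higher Hida theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Grossi, Loeffler and Zerbes on the existence of the $p$-adic Asai $L$-function of a Hilbert eigenform over a real quadratic field, ordinary at one prime above a split prime $p$. The measure is obtained as a $p$-adic limit of classical period integrals, and its boundedness follows from an estimate on $q$-expansions.
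\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conjectures of Coates--Perrin-Riou \cite{CPR} and Panchishkin \cite{Pan94} predict that, under an ordinarity hypothesis, the critical values of the cyclotomic twists of a motivic $L$-function are the moments of a $p$-adic measure. Grossi, Loeffler and Zerbes \cite{GLZ} proved this for the Asai $L$-function of a Hilbert modular form over a real quadratic field $F$ in which $p$ splits, by developing higher Hida theory for Hilbert modular surfaces. We prove the same theorem here using only classical modular forms.

Fix an isomorphism $\Qbar_p \cong \C$, and let $|\cdot|_p$ be the resulting absolute value on $\C$, with $|p|_p = 1/p$. For $x \in F$ we write $x_1, x_2$ for its two real images, and we factor $p = \p_1\p_2$ so that $x \mapsto |x_i|_p$ is the $\p_i$-adic absolute value. We fix integers $k_1 > k_2 \ge 1$ of the same parity, and put
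\[ k = k_1 - k_2, \qquad m = k_1 - 2 \ge 1, \qquad \ee(x) = e^{2\pi i x}. \]

\subsection{A $p$-adic bound for period integrals}

Let $N \ge 3$ be prime to $p$. Let $\Gamma \subset \SL_2(\Oo_F)$ be the principal congruence subgroup of level $N$, and let $\Gamma_t = \Gamma(N) \cap \Gamma_0(p^t) \subset \SL_2(\Z)$. We write $\tau = x + iy$ for a point of the upper half-plane $\Hh$, and $q = \ee(\tau)$; points of $\Hh^2$ are written $z = (z_1, z_2)$, with imaginary parts $y_1, y_2$. We shall pair two kinds of forms.
\begin{itemize}
 \item A \emph{mixed cusp form} is a function $g$ on $\Hh^2$, antiholomorphic in $z_1$, holomorphic in $z_2$ and rapidly decreasing at the cusps, with $g(\gamma z) = (c_1\bar z_1 + d_1)^{k_1}(c_2z_2 + d_2)^{k_2} g(z)$ for $\gamma = \mat abcd \in \Gamma$.
 \item A \emph{nearly holomorphic form} of weight $k$, level $\Gamma_t$ and degree $< m$ is a function
 \[ f = \sum_{0 \le j < m} f_j T^j, \qquad T = -1/(4\pi y), \]
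 with the $f_j$ holomorphic on $\Hh$, which is $\Gamma_t$-invariant in weight $k$ and of moderate growth at the cusps.
\end{itemize}
Throughout, $\varpi$ denotes a totally positive element of $\Oo_F$, congruent to $1$ modulo $N$, which generates a power $\p_1^n$ with $n \ge 1$. Such elements exist with $n$ arbitrarily large. For $n \ge t$ we set
\[ \lambda_\varpi(g, f) = \varpi_1^{m+1} \int_{\Gamma_n \backslash \Hh} g(\varpi_1\tau, \varpi_2\tau)\, f(\tau)\, y^m\, d\bar\tau \wedge d\tau. \]
For any Fourier series, let $\|\cdot\|$ be the supremum of $|\cdot|_p$ on its coefficients.

\begin{thmintro}\label{thm:A}
 For each mixed cusp form $g$ there is a constant $C_g$ such that, for all $t$ and all $f$ as above,
 \[ \limsup_{n \to \infty} |\lambda_\varpi(g, f)|_p \le C_g \max_{\gamma \in \Gamma_0(p^t)} \|(f|\gamma)_0\|. \]
\end{thmintro}

The point is that $C_g$ does not depend on $t$. No Hecke operator occurs in the statement or in the proof, which runs as follows. We represent $g$ by one \v{C}ech cocycle of meromorphic Hilbert modular forms of level $N$. Then $\lambda_\varpi(g, f)$ is the trace of an explicit cocycle of differentials on the modular curve of level $\Gamma_n$. Such a trace is bounded by the $q$-expansions of the cocycle at all the cusps, and these are found by putting a $2 \times 2$ matrix in triangular form.

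\subsection{The $p$-adic $L$-function}

Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_2(\A_F)$ of weight $(k_1, k_2)$, with central character of finite order and level prime to $p$. Let $L_{\As}(\Pi, \nu, s)$ be its Asai $L$-function twisted by a Dirichlet character $\nu$, with centre $s = \frac12$. This is the primitive $L$-function: as in \cite{GLZ}, the factor at every prime is the normalised generator of the ideal of local zeta integrals (see \S\ref{sec:data}). The critical integers are those with
\begin{equation}\label{eq:crit}\tag{crit}
 1 - \tfrac k2 \le s \le \tfrac k2.
\end{equation}
Let $\alpha_i^\circ, \beta_i^\circ$ be the unitary Satake parameters at $\p_i$, and put $\alpha_1 = p^{(k_1-1)/2}\alpha_1^\circ$, $\beta_1 = p^{(k_1-1)/2}\beta_1^\circ$. We call $\Pi$ \emph{ordinary at $\p_1$} if, for a suitable labelling, $|\alpha_1|_p = 1$. Since $\zeta = \alpha_1^\circ\beta_1^\circ$ is a root of unity, we then have $|\beta_1|_p < 1$. For $\nu$ of conductor $p^r$, with Gauss sum $G(\nu) = \sum_{a \bmod p^r} \nu(a)\ee(a/p^r)$, put
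\[
 \Ee_p(\As(\Pi), \nu, s) =
 \begin{cases}
  \displaystyle\prod_{\delta \in \{\alpha_2^\circ, \beta_2^\circ\}} \Big(1 - \frac{p^{s-1}}{\alpha_1^\circ\delta}\Big)\Big(1 - \frac{\beta_1^\circ\delta}{p^s}\Big) & (r = 0),\\[4mm]
  \displaystyle G(\nu)^{-2}\Big(\frac{p^{2s}}{(\alpha_1^\circ)^2\alpha_2^\circ\beta_2^\circ}\Big)^r & (r \ge 1),
 \end{cases}
\]
the two values of $\delta$ being counted with multiplicity.

\begin{thmintro}[{\cite[Theorem C]{GLZ}}]\label{thm:B}
 If $\Pi$ is ordinary at $\p_1$, there are a period $\Omega(\Pi) \in \C^\times$, a finite extension $E/\Qp$ and a measure $\Ll_{p,\As}(\Pi) \in \Zp[[\Zp^\times]] \otimes E$ such that
 \begin{equation}\label{eq:main}
  \int_{\Zp^\times} \nu^{-1}(x)x^s\, d\Ll_{p,\As}(\Pi) = \Ee_p(\As(\Pi), \nu, s) \cdot \frac{\Gamma(s + \frac{k_1+k_2-2}{2})\,\Gamma(s + \frac{k_1-k_2}{2})}{2^{k_1-2}\, i^{1-k_2}\, (-2\pi i)^{2s+k_1-1}} \cdot \frac{L_{\As}(\Pi, \nu, s)}{\Omega(\Pi)}
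 \end{equation}
 for all integers $s$ satisfying \eqref{eq:crit} and all $\nu$ of $p$-power conductor. These values lie in $L(\nu)$, for a number field $L$ independent of $s$ and $\nu$.
\end{thmintro}

The cases $k_2 = 1$ and $p = 2$ are included. To deduce Theorem \ref{thm:B} we take $f$ to be an Eisenstein series. A suitable finite sum of integrals $\lambda_\varpi$ is then, up to harmless factors, $\alpha_1^{n+1}A - \beta_1^{n+1}B$, where $A$ is the right side of \eqref{eq:main} and $B$ does not depend on $n$. The second term tends to $0$, so Theorem \ref{thm:A} turns the visible congruences between Eisenstein coefficients into congruences between $L$-values.

\begin{rmk}
 A measure is determined by \eqref{eq:main}, so ours is that of \cite{GLZ} up to the choice of period. The imprimitive variant follows on multiplying by finitely many polynomials in the Dirac measures at $\ell^{-1}$, $\ell \ne p$. We keep $\Pi$ fixed throughout, and do not reprove the results of \cite{GLZ} on variation of the weight (Theorems A, B and D there).
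\end{rmk}

\subsection{Relation to other work}

We know of two earlier methods for constructing this $p$-adic $L$-function: higher Hida theory \cite{GLZ} (taken further in \cite{GLZ2}), and the nearly overconvergent higher Coleman theory of Kazi--Loeffler \cite{KL}, which also covers finite slope. The proof in \cite{GLZ} uses integral Hecke correspondences at Iwahori level, a classicality theorem for the ordinary part of $H^1$, pushforward maps over the ordinary locus, and their compatibility with unit-root splittings. Theorem \ref{thm:A} replaces all of these. Its one substantial input is the minimal compactification of the Hilbert moduli scheme at level prime to $p$. We use no result of \cite{GLZ} or \cite{KL}.

Several ideas are borrowed. The zeta integral is Asai's \cite{Asai}; its interpretation in coherent cohomology, and the period $\Omega(\Pi)$, come from the method of Harris \cite{Har}. Our Eisenstein series and our choice of data away from $p$ are those of \cite{GLZ}, the former going back to \cite{Katz, LPSZ}. Applying a bounded functional to Eisenstein congruences is the strategy of Hida \cite{Hida} and Panchishkin \cite{Pan91} for Rankin--Selberg products, and evaluating the integral at $p$ by the local functional equation is standard in that setting (compare \cite{CH}). Loeffler--Williams \cite{LW} pair a fixed class with a tower of modular curves in the Betti cohomology of Bianchi manifolds. The primitives of \S\ref{sec:prim} are modelled on the non-holomorphic Eichler integrals in the theory of harmonic Maass forms \cite{BF}, where $p$-adic limits also appear \cite{GKO}, and Lemma \ref{lem:P} is in the spirit of \cite{CMZ}. Finally, the disappearance of the $f_j$ with $j > 0$ from Theorem \ref{thm:A} is the $q$-expansion form of the construction of the unit-root splitting by iterating Verschiebung (compare \cite[\S 2]{KL}).

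\section{Cocycles attached to cusp forms}

\subsection{Preliminaries}

For $M \in \GL_2(F)$ with totally positive determinant and bottom row $(c, d)$, the action in weight $(l_1, l_2)$ is
\[ (\xi|M)(z) = (c_1z_1 + d_1)^{-l_1}(c_2z_2 + d_2)^{-l_2}\,\xi(Mz), \]
with no determinant factor. We recall two classical facts.
\begin{itemize}
 \item[(F1)] (G\"otzky--Koecher; see \cite[Ch.~I, \S 4]{Fre}.) A holomorphic function of weight $(l_1, l_2)$ on a punctured neighbourhood of a cusp of $\Gamma\backslash\Hh^2$ has an expansion $c(0) + \sum_{\mu \gg 0} c(\mu)\ee(\mu_1z_1 + \mu_2z_2)$, with $\mu$ in a lattice of $F$. If $l_1 \ne l_2$ then $c(0) = 0$.
 \item[(F2)] (See \cite[Theorem 3.52]{Shi71}, \cite[\S 1]{Shi78}, \cite[\S 6]{Rap}.) Each space of holomorphic elliptic or Hilbert modular forms of congruence level is spanned by forms whose Fourier coefficients are integers of a number field.
\end{itemize}
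By (F2), any holomorphic form has finite norm $\|\cdot\|$, and its coefficients lie in a finitely generated subfield of $\C$. Such a field is contained in a finite extension of $\Qp$, so $|\cdot|_p$ is discrete on it. A nearly holomorphic form $f$ is a polynomial in $E_2^* = 12T + 1 - 24\sum \sigma_1(n)q^n$ with holomorphic modular forms as coefficients (its top coefficient is modular; subtract and induct). So these remarks apply to all the $(f|\gamma)_j$, $\gamma \in \SL_2(\Z)$, as well.

\begin{thm}[Rapoport \cite{Rap}, Chai \cite{Chai}]\label{thm:chai}
 Over the valuation ring of $|\cdot|_p$ in $\Q(\ee(1/N))$ there is a projective scheme $Y^*$, with an open subscheme $Y$ whose complement is finite over the base, such that:
 \begin{itemize}
  \item $Y$ is a connected component of the fine moduli scheme of polarised abelian surfaces with real multiplication by $\Oo_F$ and full level $N$ structure;
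  \item $Y(\C) = \Gamma\backslash\Hh^2$, with $z$ corresponding to $\C^2/(\Oo_F z + \Oo_F)$, and $Y^*_\C$ is the Baily--Borel compactification;
  \item a power of the Hodge line bundle extends to an ample line bundle on $Y^*$.
 \end{itemize}
\end{thm}

Choose finitely many sections $h_a$ generating some power of this bundle on $Y^*$. They are Hilbert modular forms of some weight $(w, w)$ with algebraic Fourier coefficients, and the sets $U_a = \{h_a \ne 0\}$ form an affine open cover of $Y^*$.

\subsection{Primitives}\label{sec:prim}

For $U \subset Y^*(\C)$ open, let $\Mm(U)$ be the space of holomorphic functions on the preimage of $U$ in $\Hh^2$ which are $\Gamma$-invariant in weight $(-m, k_2)$. The sheaf $\Mm$ is coherent \cite[Theorem 10.14]{BB}. If $g$ is a mixed cusp form, then $\eta_g = y_1^m g\, d\bar z_1$ is $\bar\partial$-closed and $\Gamma$-invariant in the same weight.

\begin{defi}
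 A \emph{primitive} of $g$ on $U$ is a smooth function $\xi$ on the preimage of $U$ in $\Hh^2$ which is $\Gamma$-invariant in weight $(-m, k_2)$ and satisfies $\bar\partial\xi = \eta_g$.
\end{defi}

\begin{lem}\label{lem:prim}
 Primitives exist locally on $Y^*(\C)$. If $\xi$ is a primitive near a cusp $\rho\infty$, with $\rho \in \SL_2(F)$, then $\xi|\rho$ and its derivatives decay exponentially as $y_1 \asymp y_2 \to \infty$.
\end{lem}

\begin{proof}
 Over $Y(\C)$ this is Dolbeault's lemma. Conjugate a given cusp to $\infty$, so that $g$ has an expansion $\sum_{\mu_1 < 0 < \mu_2} c(\mu)\ee(\mu_1\bar z_1 + \mu_2z_2)$, and put
 \[ \xi(z) = i\int_0^\infty (y_1 + t/2)^m\, g(z_1 + it, z_2)\, dt. \]
 This is holomorphic in $z_2$. On the integrand $\partial/\partial\bar z_1$ acts as $i\,\partial/\partial t$, so $\bar\partial\xi = \eta_g$. Rescaling $t$ shows that $\xi$ is invariant under the stabiliser of the cusp, and it has the stated decay. Any other primitive differs from it by a section of $\Mm$, which has the same decay by (F1).
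\end{proof}

Thus the primitives form an $\Mm$-torsor. We write $[g] \in H^1(Y^*(\C), \Mm)$ for its class.

\begin{prop}\label{prop:cech}
 After replacing the $h_a$ by a common power, there are primitives $\xi_a$ of $g$ on $U_a(\C)$ and holomorphic Hilbert modular forms $G_{ab}$ of level $\Gamma$ such that
 \[ \xi_{ab} := \xi_a - \xi_b = G_{ab}/(h_ah_b). \]
\end{prop}

\begin{proof}
 By GAGA, $[g]$ is represented by an algebraic \v{C}ech cocycle $(\xi_{ab})$ for the affine cover $(U_a)$. Multiplying $\xi_{ab}$ by a power of $h_ah_b$ clears its poles. The torsor of primitives is isomorphic to the torsor glued from this cocycle, so it has sections $\xi_a$ with these differences.
\end{proof}

\subsection{Periods}

Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty = \ee$. Let $\theta \in F$ be the element with $-\theta_1 = \theta_2 = \operatorname{disc}(F)^{-1/2}$; note that $\theta_2 \in \Zp^\times$. We form Whittaker models with respect to $x \mapsto \psi(\Tr_{F/\Q}\theta x)$. Let $W_\infty$ be the Whittaker function of $\Pi_\infty$ which is supported on the identity component, has $\SO_2 \times \SO_2$-type $(-k_1, k_2)$, and satisfies
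\[ W_\infty(b_z) = y_1^{k_1/2}y_2^{k_2/2}\,\ee(\theta_1\bar z_1 + \theta_2z_2), \qquad b_{x+iy} := \mat yx01. \]
For $W$ in the Whittaker model of $\Pi_\f$, let $\phi_W \in \Pi$ be the cusp form with Whittaker function $W_\infty W$. If $W$ is fixed by the principal congruence subgroup $\Kk(N) \subset \GL_2(\widehat\Oo_F)$, then
\[ g_W(z) = y_1^{-k_1/2}y_2^{-k_2/2}\phi_W(b_z) \]
is a mixed cusp form. Call $W$ \emph{algebraic} if it lies in the $\Qbar$-span of the translates of the normalised new vector. Such functions take algebraic values, and they form a $\Qbar$-structure on the Whittaker model.

\begin{thm}[Harris]\label{thm:harris}
 There is $\Omega = \Omega(\Pi) \in \C^\times$ such that $\Omega^{-1}[g_W]$ is defined over $\Qbar$ for all algebraic $W$. That is, for $g = \Omega^{-1}g_W$ the forms $G_{ab}$ can be chosen with algebraic Fourier coefficients.
\end{thm}

This is the existence of the period of \cite[\S 1]{Har}; see also \cite{Su} and \cite[\S 4]{Hor}, which allow $k_2 = 1$. It is usually stated on a toroidal compactification, for the Dolbeault class of $\eta_{g_W}$ in the $H^1$ of the canonical extension, where a twist of $\Pi_\f$ occurs with multiplicity one. Our form of the statement is equivalent. Indeed $\Mm$ is the direct image of the canonical extension, by (F1); the resulting Leray edge map on $H^1$ is injective and defined over $\Qbar$; and it sends $[g]$ to the Dolbeault class, by the decay in Lemma \ref{lem:prim}.

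\begin{rmk}
 Theorem \ref{thm:harris} is needed only for the last sentence of Theorem \ref{thm:B}. Without it, our proof gives \eqref{eq:main} with $\Omega = 1$, the field $L$ being then finitely generated.
\end{rmk}

\section{Period integrals as traces}

In this section and the next, $g$ is any mixed cusp form, and we fix $\xi_a$ and $G_{ab}$ as in Proposition \ref{prop:cech}. We let $f$ be as in Theorem \ref{thm:A}, and suppose $n \ge t$.

\subsection{Nearly holomorphic forms as differential operators}

Let $\Theta = (2\pi i)^{-1}\partial/\partial\tau$, and put
\[ P_f = \sum_{j < m} \frac{(m-j)!}{m!}\, f_j\,\Theta^j. \]
We have $\Theta^j y^m = \frac{m!}{(m-j)!}T^jy^m$, and the powers of $T$ are linearly independent over the holomorphic functions. Hence $P_f$ is the unique holomorphic differential operator of order $\le m$ such that
\begin{equation}\label{eq:P}
 P_f(y^m) = f\,y^m.
\end{equation}

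\begin{lem}\label{lem:P}
 For $\gamma \in \SL_2(\R)$ and smooth $\xi$, we have $(P_f\xi)|_{k-m}\gamma = P_{f|\gamma}(\xi|_{-m}\gamma)$.
\end{lem}

\begin{proof}
 The operator $\xi \mapsto \big(P_f(\xi|_{-m}\gamma^{-1})\big)|_{k-m}\gamma$ is holomorphic, of order $< m$. The function $y^m|_{-m}\gamma^{-1}$ is $y^m$ times an antiholomorphic function, so $P_f$ multiplies it by $f$. Our operator therefore sends $y^m$ to $(f|_k\gamma)y^m$, and uniqueness applies.
\end{proof}

\subsection{Restriction to modular curves}

Let $X_n$ be the compact modular curve of level $\Gamma_n$, and write $[\varpi] = \mat\varpi001$. Since $[\varpi]\Gamma_n[\varpi]^{-1} \subset \Gamma$, the map $\tau \mapsto (\varpi_1\tau, \varpi_2\tau)$ induces a morphism $\iota : X_n \to Y^*_\C$. For $\xi$ one of the functions $\xi_a$ or $\xi_{ab}$, put
\[ \omega(\xi) = \big(P_f(\xi|[\varpi])\big)(\tau, \tau)\,\frac{dq}{q}, \]
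where $P_f$ and $\Theta$ now act in the variable $z_1$. As $(k - m) + k_2 = 2$, Lemma \ref{lem:P} gives
\[ \gamma^*\omega(\xi) = \big(P_{f|\gamma}(\xi|[\varpi]\gamma)\big)(\tau, \tau)\,\frac{dq}{q} \qquad (\gamma \in \SL_2(\Z)). \]
In particular $\omega(\xi)$ is $\Gamma_n$-invariant.

Let $\Oo_{F,(p)} = \Oo_F \otimes \Z_{(p)}$. This is a principal ideal domain, so we may fix a finite set $R \subset \SL_2(\Oo_{F,(p)})$ such that the $\rho\infty$, $\rho \in R$, represent the cusps of $\Gamma$. For each $\gamma \in \SL_2(\Z)$ we can then write
\begin{equation}\label{eq:triang}
 [\varpi]\gamma = \gamma'\rho M, \qquad \gamma' \in \Gamma, \quad \rho \in R, \quad M = \mat u*0v, \quad u, v \in \Oo_{F,(p)}, \quad uv = \varpi.
\end{equation}
Thus $(\xi|[\varpi]\gamma)(z) = v_1^mv_2^{-k_2}(\xi|\rho)(Mz)$. Writing $M\tau$ for $M(\tau, \tau)$, the chain rule gives the formula on which everything rests:
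\begin{equation}\label{eq:key}
 \gamma^*\omega(\xi) = v_2^{-k_2}\sum_{j < m} \frac{(m-j)!}{m!}\; u_1^j\,v_1^{m-j}\,(f|\gamma)_j(\tau)\;\big(\Theta^j(\xi|\rho)\big)(M\tau)\,\frac{dq}{q}.
\end{equation}

Let $\tr : H^1(X_n, \Omega^1) \to \C$ be the trace map of Serre duality. With the appropriate sign convention, it is $(2\pi i)^{-1}$ times the integral of a Dolbeault representative.

\begin{prop}\label{prop:trace}
 The $\omega_{ab} = \omega(\xi_{ab})$ form a cocycle of regular differentials for the cover $(\iota^{-1}U_a)$ of $X_n$, and $\lambda_\varpi(g, f) = \tr(\omega_{ab})$. Moreover, $\lambda_\varpi(g, f)$ lies in any field $L' \subset \C$ containing $F$, $\ee(1/N)$, and the Fourier coefficients at $\infty$ of the $h_a$, the $G_{ab}$ and the $f_j$.
\end{prop}

\begin{proof}
 By \eqref{eq:key} and Lemma \ref{lem:prim}, the function $\gamma^*\omega(\xi_a)/d\tau$ decays exponentially whenever the cusp $\gamma\infty$ lies in $\iota^{-1}U_a$. So the meromorphic differential $\omega_{ab}$ is regular on $\iota^{-1}(U_a \cap U_b)$, cusps included.

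 The operator $P_f$ commutes with $\bar\partial$, and with multiplication by functions antiholomorphic in $z_1$. Since $\bar\partial(\xi_a|[\varpi]) = \varpi_1^{m+1}y_1^m g(\varpi z)\,d\bar z_1$, equation \eqref{eq:P} gives
 \[ d\omega(\xi_a) = 2\pi i\,\varpi_1^{m+1} g(\varpi_1\tau, \varpi_2\tau) f(\tau)\,y^m\, d\bar\tau \wedge d\tau. \]
 If $(e_b)$ is a partition of unity for our cover, the cocycle has Dolbeault representative
 \[ d\Big(\sum_b e_b\,\omega_{ab}\Big) = d\omega(\xi_a) - d\Big(\sum_b e_b\,\omega(\xi_b)\Big). \]
 The last term integrates to zero, by Stokes' theorem and the decay at the cusps. This proves the formula.

 Finally, $X_n$ has a model over $L'$ whose functions are those with $q$-expansion in $L'((q^{1/N}))$ \cite[\S 6.2]{Shi71}. The functions $\iota^*(h_b/h_a)$, which determine the cover, and the differentials $\omega_{ab}$ are rational for this model. Hence so is the trace.
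\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic estimate}

\subsection{Bounding a trace by $q$-expansions}

Given $f$ and $\varpi$, choose a finitely generated field $K \subset \C$ which contains $\ee(1/Np^n)$ and over which all the objects considered below are defined. No constant will depend on $K$. Let $\Oo \subset K$ be the discrete valuation ring of $|\cdot|_p$, and let $J = q^{-1} + 744 + \cdots$ be the modular invariant. Let $S$ be the normalisation of the $J$-line $\PP^1_\Oo$ in $K(X_n)$. All we need to know about $S$ is that it is normal and finite over $\PP^1_\Oo$.

\begin{lem}\label{lem:extend}
 The map $\iota$ extends to a morphism $S \to Y^*_\Oo$.
\end{lem}

\begin{proof}
 Let $S^\circ$ be the preimage of the affine $J$-line. The moduli scheme of elliptic curves with a full level $N$ structure and a finite flat subgroup of order $p^n$ is finite over that line \cite[6.5.1, 8.2.2]{KM}. By normality, the family $(\C/(\Z\tau + \Z), \langle p^{-n}\rangle)$ therefore extends to a pair $(\Ee, C)$ over $S^\circ$. Since $p$ splits, we have $(\Ee \otimes \Oo_F)[\p_1^n] \cong \Ee[p^n]$, so we can form the abelian scheme $\mathcal{A} = (\Ee \otimes \Oo_F)/C$. Its fibre at $\tau$ is
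 \[ \C^2/(\Oo_F\tau + \varpi^{-1}\Oo_F) \cong \C^2/(\Oo_F\varpi\tau + \Oo_F), \]
 so its generic fibre is the family classified by $\iota$. The polarisation and the level $N$ structure extend over the normal scheme $S^\circ$ \cite[I.2.7]{FC}, and we obtain $S^\circ \to Y_\Oo$.

 Let $S' \subset S \times Y^*_\Oo$ be the closure of the graph. A point of $S'$ above $S \smallsetminus S^\circ$ is the centre of a discrete valuation of $K(X_n)$ at which $J$ has a pole. There $\Ee$ has bad reduction, and so does $\mathcal{A}$, which is isogenous to $\Ee^2$. Hence this point maps to the boundary of $Y^*_\Oo$, which is finite over $\Oo$. So the proper birational map $S' \to S$ has finite fibres, and it is an isomorphism because $S$ is normal.
\end{proof}

Let $S_a \subset S$ be the preimage of $U_a$. These open sets cover $S$.

By Gauss's lemma, $\|\cdot\|$ is multiplicative on $q$-series over $K$ with bounded coefficients, so it extends to quotients of such series. By (F2), each $\gamma \in \SL_2(\Z)$ thus defines an absolute value $\|\varphi\|_\gamma = \|\varphi \circ \gamma\|$ on $K(X_n)$. It extends the Gauss norm of $K(J)$, since $J \in q^{-1} + \Z[[q]]$. All extensions arise in this way: the function field of level $\Gamma(Np^n)$ is Galois over $K(J)$ with group $\SL_2(\Z/Np^n)/\{\pm 1\}$, and a Galois group permutes the extensions of an absolute value transitively. So the centres $x_\gamma \in S$ of the $\|\cdot\|_\gamma$ are exactly the generic points of the special fibre. For a differential $\omega$ we put
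\[ \|\omega\|_\gamma = \|\omega/dJ\|_\gamma = \big\|\gamma^*\omega\big/\tfrac{dq}{q}\big\|; \]
the two expressions agree because $\|\Theta J\| = 1$.

\begin{lem}\label{lem:bound}
 We have $|\tr(\omega_{ab})|_p \le \max\|\omega_{ab}\|_\gamma$, the maximum being taken over the $a, b, \gamma$ with $x_\gamma \in S_a \cap S_b$.
\end{lem}

\begin{proof}
 After scaling the cocycle we may suppose that the maximum is $1$. Let $\Ff$ be the coherent sheaf on $S$ whose sections on an open set $V$ are the differentials regular on $V_K$ with $\|\omega\|_\gamma \le 1$ for all $x_\gamma \in V$. Since $J : S \to \PP^1_\Oo$ is finite, our cocycle defines a class in $H^1(S, \Ff) = H^1(\PP^1_\Oo, J_*\Ff)$.

 The trace of differentials, $\varphi\,dJ \mapsto \Tr_{K(X_n)/K(J)}(\varphi)\,dJ$, preserves regularity on the generic fibre, and the Gauss norm of $\Tr\varphi$ is at most $\max_\gamma\|\varphi\|_\gamma$. It therefore maps $J_*\Ff$ to $\Omega^1_{\PP^1_\Oo/\Oo}$, as this can be checked in codimension one. It is also compatible with $\tr$, and $\tr$ maps $H^1(\PP^1_\Oo, \Omega^1)$ to $\Oo$.
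\end{proof}

\subsection{Expansions at the cusps}

\begin{proof}[Proof of Theorem \ref{thm:A}]
 By Proposition \ref{prop:trace} and Lemma \ref{lem:bound}, it suffices to bound $\|\omega_{ab}\|_\gamma$ when $x_\gamma \in S_a \cap S_b$. We use \eqref{eq:key} with $\xi = \xi_{ab}$. By the quotient rule,
 \[ \Theta^j(\xi_{ab}|\rho) = \frac{G_{ab,\rho,j}}{\big((h_a|\rho)(h_b|\rho)\big)^{j+1}}, \]
 where the numerator is a polynomial in the $\Theta$-derivatives of $G_{ab}|\rho$, $h_a|\rho$ and $h_b|\rho$.

 There are finitely many numerators, and they do not depend on $f$ or $\varpi$. Each has finite norm by (F2), since $\Theta$ multiplies the $\mu$-th coefficient by $\mu_1$ and $\mu$ lies in a lattice. Substituting $z = M\tau$ multiplies the coefficients by roots of unity and collects them into finite sums, so it does not increase the norm.

 For the denominator, note that every $\iota^*(h_c/h_a)$ is regular at $x_\gamma \in S_a$. Hence
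 \[ \|(h_a|\rho)(M\tau)\| \ge \max_c\|(h_c|\rho)(M\tau)\| \ge \max_c\,|\text{constant term of } h_c|\rho\,|_p > 0, \]
 because the $h_c$ do not all vanish at the cusp $\rho\infty$. This lower bound depends only on $\rho$, and the same bound holds for $h_b$. As $u_2v_2 = \varpi_2$ is a $p$-adic unit, so is $v_2$. We conclude that
 \[ \|\omega_{ab}\|_\gamma \le C_g\max_{j < m}\ |u_1^jv_1^{m-j}|_p\,\|(f|\gamma)_j\|, \]
 where $C_g$ is independent of $f$, $t$, $\varpi$ and $\gamma$.

 Now $|u_1|_p, |v_1|_p \le 1$ and $|u_1v_1|_p = p^{-n}$. So for $0 < j < m$ we have $|u_1^jv_1^{m-j}|_p \le p^{-n}$. Suppose that $\gamma \notin \Gamma_0(p^t)$. By \eqref{eq:triang}, $u$ divides the lower left entry of $\gamma$ in $\Oo_{F,(p)}$. Thus $|u_1|_p > p^{-t}$, and the factor for $j = 0$ satisfies $|v_1^m|_p \le p^{t-n}$. Altogether,
 \[ |\lambda_\varpi(g, f)|_p \le C_g\max\Big(\max_{\gamma \in \Gamma_0(p^t)}\|(f|\gamma)_0\|,\ \ p^{t-n}\max_{\gamma \in \SL_2(\Z),\ j}\|(f|\gamma)_j\|\Big). \]
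 The last maximum is over finitely many series of finite norm, and the theorem follows.
\end{proof}

\section{Eisenstein series and the global integral}

From now on $\Pi$ is as in Theorem \ref{thm:B}, and $H = \GL_{2/\Q}$. For $\nu$ of conductor $p^r$, let $\hat\nu$ be the finite-order id\`ele class character sending a uniformiser at $\ell \ne p$ to $\nu(\ell)$. Thus $\hat\nu_p(p) = 1$ and $\hat\nu_p = \nu^{-1}$ on $\Zp^\times$. For $s$ satisfying \eqref{eq:crit}, we call $\chi(x) = \nu^{-1}(x)x^s$ a \emph{critical character} of $\Zp^\times$.

\subsection{Fourier expansions}

Let $\Phi_\infty(c, d) = (d - ic)^ke^{-\pi(c^2+d^2)}$. For a Schwartz function $\Phi$ on $\A_\f^2$ and $h \in H(\A)$, put
\[ E(h; \Phi, s) = |\det h|_\A^s\int_0^\infty \sum_{0 \ne (c,d) \in \Q^2} (\Phi_\infty\Phi)\big(t(c, d)h\big)\,t^{2s}\,d^\times t, \]
with $t$ acting at the real place. As $k > 0$, this continues to an entire function of $s$, of moderate growth in $h$ \cite[\S 19]{Jac}. The corresponding function of weight $k$ on $\Hh$ is
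\[ f(\tau; \Phi, s) := \frac{2\,E(b_\tau; \Phi, s)}{(-2i)^k\,y^{k/2}} = \frac{\Gamma(s + \frac k2)}{(-2i)^k\,\pi^{s+k/2}}\sum_{(c,d) \ne 0}\frac{\Phi(c, d)\,y^{s-k/2}}{(c\tau + d)^k\,|c\tau + d|^{2s-k}}. \]
Letting matrices act on $\Phi$ by right translation, we have $f(\,\cdot\,; \Phi, s)|\gamma = f(\,\cdot\,; \gamma^{-1}\Phi, s)$ for $\gamma \in \SL_2(\Z)$. Let $\Phi^\sharp(u, v) = \int\Phi(u, x)\psi(-xv)\,dx$ be the Fourier transform in the second variable.

\begin{lem}\label{lem:eis}
 Suppose that $\Phi^\sharp$ vanishes on both axes, and that $s$ satisfies \eqref{eq:crit}. Put $a = \frac k2 - s$ and $b = \frac k2 + s - 1$. Then
 \[ f(\tau; \Phi, s) = \sum_{u, v \in \Q,\ uv > 0}\Phi^\sharp(u, v)\,|u|^a|v|^b\sum_{j \ge 0} j!\binom aj\binom bj\Big(\frac{T}{uv}\Big)^j q^{uv}. \]
 In particular this is a nearly holomorphic form, of degree at most $\min(a, b) \le \frac k2 - 1 < m$.
\end{lem}

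\begin{proof}
 For $\re s \gg 0$, put $c = u$ and apply Poisson summation in $d$. Only terms with $uv \ne 0$ occur. Their archimedean integrals, and the sum, continue to all $s$ when the ends of the contour are bent into the half-plane where the exponential decays. At our value of $s$ the integral attached to $(u, v)$ is
 \[ y^{-a}\int (u\tau + x)^{-b-1}(u\bar\tau + x)^a\,\ee(-xv)\,dx. \]
 It is unchanged by $(u, v) \mapsto (-u, -v)$, since $k$ is even. The only pole is at $x = -u\tau$, so the integral vanishes if $uv < 0$. For $u, v > 0$ it equals
 \[ -2\pi i\,y^{-a}q^{uv}\operatorname*{Res}_{X=0}\frac{(X - 2iuy)^a e^{-2\pi ivX}}{X^{b+1}} = (-2i)^k\pi^{b+1}u^av^bq^{uv}\sum_{j \le b}\binom aj\frac{(T/uv)^j}{(b-j)!}. \]
 Multiplying by $b!\,(-2i)^{-k}\pi^{-b-1}$ gives the result.
\end{proof}

Define a Schwartz function $\Phi_\nu$ on $\Qp^2$ by
\[ \Phi_\nu^\sharp(u, v) = \nu(u/v) \text{ if } u, v \in \Zp^\times, \qquad \Phi_\nu^\sharp(u, v) = 0 \text{ otherwise}. \]
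With $r' = \max(r, 1)$, the function $\Phi_\nu$ is supported on $\Zp^\times \times p^{-r'}\Zp$ and is periodic under $p^{r'}\Zp \times \Zp$. Checking on diagonal and unipotent matrices, we find that
\begin{equation}\label{eq:inv}
 \hat\nu_p(\det h)\,h\Phi_\nu = \Phi_\nu \quad \text{for $h \in \GL_2(\Zp)$ upper triangular modulo $p^{2r'}$.}
\end{equation}
For any Schwartz function $\Phi^p$ away from $p$, Lemma \ref{lem:eis} gives
\begin{equation}\label{eq:f0}
 f(\tau; \Phi^p\Phi_\nu, s)_0 = \sum_{u, v \in \Z_{(p)}^\times,\ uv > 0}(\Phi^p)^\sharp(u, v)\,|u|^{k/2}|v|^{k/2-1}\,\chi(v/u)\,q^{uv}.
\end{equation}

\subsection{Test data}\label{sec:data}

We give $H(\Z_\ell)$, $\Z_\ell$, $\Z_\ell^\times$ and $\SO_2$ volume $1$, and use the measures $d^\times t$ on the centre $\R_{>0}$ and $y^{-2}dx\,dy$ on $\Hh$. The sign $\doteq$ denotes equality up to a factor in $\Qbar^\times$ which is independent of $\varpi$, $n$, $\nu$ and $s$. Asai's integral unfolds, for factorisable data and $\re s \gg 0$, as
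\begin{equation}\label{eq:unfold}
 Z(W, \Phi) := \int_{\R_{>0}H(\Q)\backslash H(\A)}\phi_W(h)\,\hat\nu(\det h)\,E(h; \Phi, s)\,dh \doteq \prod_v Z_v,
\end{equation}
where, with $N_H$ the upper unipotent subgroup,
\[ Z_v = \int_{(N_H\backslash H)(\Q_v)}W_v(h)\,\Phi_v((0, 1)h)\,\hat\nu_v(\det h)\,|\det h|_v^s\,dh. \]
At a prime $\ell$, the $\C$-span of the $Z_\ell$ is the fractional ideal $L_\ell(\nu, s)\,\C[\ell^{\pm s}]$, where $L_\ell(\nu, s)$ is the Euler factor of $L_{\As}(\Pi, \nu, s)$; and $Z_\ell = L_\ell(\nu, s)$ for normalised unramified data. For these facts see \cite{Fli88}, \cite[Appendix]{Fli93}, and \cite[\S 14]{Jac} at split primes. Since $Z(W, \Phi)$ is entire and $Z_\infty$ has no zeros (\S\ref{sec:arch}), the function $L_{\As}(\Pi, \nu, s)$ is entire.

For $\ell \ne p$, twisting by $\nu$ just replaces $\ell^{-s}$ by $\nu(\ell)\ell^{-s}$. So there is a finite list of pairs $(W^p, \Phi^p)$ of data away from $p\infty$, independent of $\nu$, with
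\begin{equation}\label{eq:away}
 \sum_{(W^p, \Phi^p)}\ \prod_{\ell \ne p}Z_\ell = \prod_{\ell \ne p}L_\ell(\nu, s).
\end{equation}
We may take these data to be algebraic. Indeed, for $\nu = 1$ the integrals of algebraic data are Laurent series in $\ell^{-s}$ over $\Qbar$. They span a fractional ideal of $\Qbar[\ell^{\pm s}]$ whose extension to $\C$ is the one above, and which therefore has the same normalised generator. Choose $N \ge 3$ prime to $p$ such that all these data have level $N$.

Let $W_p = W_{\p_1}W_{\p_2}$ be the normalised spherical vector, let $t_n = \mat{p^{-n}}001 \in \GL_2(F_{\p_1})$, and put
\[ \mathcal{Z}_n(\chi) = \sum_{(W^p, \Phi^p)}Z\big(W^p \cdot t_nW_p,\ \Phi^p\Phi_\nu\big). \]

\begin{prop}\label{prop:global}
 There are finitely many mixed cusp forms $g_l$, with $[g_l]$ defined over $\Qbar$, and $\Qbar$-valued Schwartz functions $\Phi_l^p$ of level $N$, such that for all critical $\chi$ and all $\varpi$ with $n \ge 2r'$,
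 \[ \Omega^{-1}\mathcal{Z}_n(\chi) \doteq p^{-nk_1/2}\,\varpi_2^{(k_1+k_2)/2-1}\sum_l\lambda_\varpi\big(g_l,\ f(\,\cdot\,; \Phi_l^p\Phi_\nu, s)\big). \]
\end{prop}

\begin{proof}
 By \eqref{eq:inv}, the integrand in \eqref{eq:unfold} is right invariant under $\SO_2$, and under the group of matrices in $H(\widehat\Z)$ which are trivial modulo $N$ and upper triangular modulo $p^n$. This group has volume $\doteq p^{-n}$. The double quotient is a union of copies of $\Gamma_n\backslash\Hh$, represented by the $b_\tau\epsilon$, where $\epsilon = \mat e001$ and $e \in \prod_{\ell \ne p}\Z_\ell^\times$ runs over representatives of $(\Z/N)^\times$.

 Put $W = W^pW_p$. Multiplying on the left by $[\varpi] \in \GL_2(F)$, and using $[\varpi]_\f\,t_n \in \Kk(N)$, we get
 \[ \phi_W(b_\tau\epsilon\,t_n) = \phi_W(b_{\varpi\tau}\epsilon) = (\varpi_1y)^{k_1/2}(\varpi_2y)^{k_2/2}\,g_{\epsilon W}(\varpi_1\tau, \varpi_2\tau). \]
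 Let $(g_l, \Phi_l^p)$ run over the pairs $(\Omega^{-1}g_{\epsilon W}, \epsilon\Phi^p)$. The claim follows from Theorem \ref{thm:harris} and the identity $p^{-n}\varpi_1^{1-k_1/2}\varpi_2^{k_2/2} = p^{-nk_1/2}\varpi_2^{(k_1+k_2)/2-1}$, which holds since $\varpi_1\varpi_2 = p^n$.
\end{proof}

\section{Local integrals and the measure}

\subsection{The integral at $p$}

Write $\Ee_p = \Ee_p(\As(\Pi), \nu, s)$, and let $\Ee_p'$ be the same expression with $\alpha_1^\circ$ and $\beta_1^\circ$ interchanged.

\begin{prop}\label{prop:p}
 For the data $(t_nW_p, \Phi_\nu)$, and $n$ large in terms of $\nu$, we have
 \[ Z_p \doteq \nu(-\theta_2)\,\zeta^{-n}p^{-nk_1/2}\big(\alpha_1^{n+1}\Ee_p - \beta_1^{n+1}\Ee_p'\big)\,L_p(\nu, s). \]
\end{prop}

\begin{proof}
 Write $[a] = \mat a001$ and $w = \mat0{-1}10$. We use the coordinates $h = x[a]w\mat1b01$ on the big cell, in which $dh \doteq |a|_p^{-1}d^\times x\,d^\times a\,db$. The bottom row of $h$ is $(x, xb)$, so only $x \in \Zp^\times$ contributes; by \eqref{eq:inv}, the integrand is then independent of $x$.

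 If $n \ge r'$, then $p^nb \in \Zp$ on the support of $\Phi_\nu(1, b)$, and so
 \[ W_{\p_1}\big([a]w\mat1b01t_n\big) = \zeta^{-n}W_{\p_1}([p^na]). \]
 The integral over $b$ thus replaces $W_{\p_2}$ by $W' = \int\Phi_\nu(1, b)\mat1b01W_{\p_2}\,db$, and
 \[ Z_p \doteq \zeta^{-n}\int_{\Qp^\times}W_{\p_1}([p^na])\,W'([a]w)\,\hat\nu_p(a)\,|a|_p^{s-1}\,d^\times a. \]
 The function $W'([a]w)$ does not depend on $n$, and it vanishes for large $|a|_p$. For large $n$ we may therefore substitute the formula
 \[ W_{\p_1}([p^j]) = p^{-j/2}\,\frac{(\alpha_1^\circ)^{j+1} - (\beta_1^\circ)^{j+1}}{\alpha_1^\circ - \beta_1^\circ} \qquad (j \ge 0) \]
 throughout its support. This gives
 \[ Z_p \doteq \zeta^{-n}p^{-nk_1/2}\big(\alpha_1^{n+1}I(\alpha_1^\circ) - \beta_1^{n+1}I(\beta_1^\circ)\big), \qquad I(\delta) = \int_{\Qp^\times}W'([a]w)\,\mu_\delta(a)\,|a|_p^{s-1/2}\,d^\times a, \]
 where $\mu_\delta(a) = \hat\nu_p(a)\delta^{v_p(a)}$.

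 Now $W'([a]) = \Phi_\nu^\sharp(1, -\theta_2a)\,W_{\p_2}([a])$, which is $\hat\nu_p(-\theta_2a)$ on $\Zp^\times$ and zero elsewhere. The central character of $\Pi_{\p_2}$ is unramified, so the local functional equation \cite[Theorem 2.18]{JL} reads
 \[ \gamma\big(s, \Pi_{\p_2} \otimes \mu_\delta, \psi_p(\theta_2\,\cdot)\big)\,I(\delta) = \int_{\Zp^\times}W'([a])\,\mu_\delta^{-1}(a)\,d^\times a = \hat\nu_p(-\theta_2). \]
 The $\gamma$-factor here is $\hat\nu_p(\theta_2)^2$ times the one for $\psi_p$. Hence, in terms of Tate's $\gamma$-factors,
 \[ I(\delta) = \nu(-\theta_2)\,\gamma(s, \mu_{\delta\alpha_2^\circ}, \psi_p)^{-1}\,\gamma(s, \mu_{\delta\beta_2^\circ}, \psi_p)^{-1}. \]
 Finally, $\gamma(s, \mu_\delta, \psi_p)$ equals $(1 - \delta p^{-s})/(1 - \delta^{-1}p^{s-1})$ if $r = 0$, and $\nu(-1)G(\nu)(\delta p^{-s})^r$ if $r \ge 1$; in the second case $L_p(\nu, s) = 1$. In both cases $I(\alpha_1^\circ) = \nu(-\theta_2)\,\Ee_pL_p(\nu, s)$, and likewise $I(\beta_1^\circ) = \nu(-\theta_2)\,\Ee_p'L_p(\nu, s)$.
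\end{proof}

\subsection{The archimedean integral}\label{sec:arch}

The integrand of $Z_\infty$ is right $\SO_2$-invariant, and it is supported where $\det h > 0$. Taking $h = t\mat y001$ gives
\[ Z_\infty \doteq \int_0^\infty y^{s+\frac{k_1+k_2}{2}-1}e^{-4\pi\theta_2y}\,d^\times y\int_0^\infty t^{2s+k}e^{-\pi t^2}\,d^\times t \doteq \frac{\Gamma(s + \frac{k_1+k_2-2}{2})\,\Gamma(s + \frac k2)}{\pi^{k_1-1}(4\pi^2\theta_2)^s}. \]
For integral $s$, the denominator is $\doteq (-\theta_2)^s(-2\pi i)^{2s+k_1-1}$.

\subsection{Construction of the measure}

\begin{proof}[Proof of Theorem \ref{thm:B}]
 For a critical character $\chi$, let $A(\chi)$ be the right side of \eqref{eq:main}, and let $B(\chi)$ be the same expression with $\Ee_p'$ in place of $\Ee_p$. Put
 \[ f_{l,\chi} = \chi(-\theta_2)\,f(\,\cdot\,; \Phi_l^p\Phi_\nu, s). \]
 By \eqref{eq:unfold}, \eqref{eq:away} and the two local computations, for large $n$ we have
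 \[ \Omega^{-1}\mathcal{Z}_n(\chi) \doteq \chi(-\theta_2)^{-1}\zeta^{-n}p^{-nk_1/2}\big(\alpha_1^{n+1}A(\chi) - \beta_1^{n+1}B(\chi)\big). \]
 Let $\Pp$ be the space of functions $\Zp^\times \to \Qbar_p$ spanned by the critical characters. These are linearly independent, so we may extend $A$, $B$ and $\chi \mapsto f_{l,\chi}$ linearly to $\Pp$. Comparing with Proposition \ref{prop:global}, we obtain a constant $c \in \Qbar^\times$ such that, for each $Q \in \Pp$ and all $\varpi$ with $n$ large in terms of $Q$,
 \begin{equation}\label{eq:final}
  \alpha_1^{n+1}A(Q) - \beta_1^{n+1}B(Q) = c\,\zeta^n\varpi_2^{(k_1+k_2)/2-1}\sum_l\lambda_\varpi(g_l, f_{l,Q}).
 \end{equation}

 \emph{Boundedness.} Choose $t$ with $t \ge 2r'$ for all characters occurring in $Q$. By Lemma \ref{lem:eis} and \eqref{eq:inv}, the form $f_{l,Q}$ has level $\Gamma_t$ and degree $< m$, and acting on it by $\gamma \in \Gamma_0(p^t)$ only replaces $\Phi_l^p$ by $\gamma^{-1}\Phi_l^p$. By \eqref{eq:f0}, each coefficient of $(f_{l,Q}|\gamma)_0$ is then a finite sum of terms
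 \[ (\gamma^{-1}\Phi_l^p)^\sharp(u, v) \cdot (\text{a $p$-adic unit}) \cdot Q(-\theta_2v/u). \]
 As $\gamma$ runs over $\SL_2(\Z)$, the first factor takes only finitely many values. Hence $\|(f_{l,Q}|\gamma)_0\| \le C\sup|Q|_p$, with $C$ independent of $Q$ and $t$. In \eqref{eq:final}, the numbers $\alpha_1$, $\zeta$ and $\varpi_2$ are $p$-adic units, while $\beta_1^{n+1} \to 0$. Letting $n \to \infty$, Theorem \ref{thm:A} gives
 \begin{equation}\label{eq:kummer}
  |A(Q)|_p \le C'\sup_{x \in \Zp^\times}|Q(x)|_p \qquad (Q \in \Pp),
 \end{equation}
 with $C' = |c|_p\,C\max_lC_{g_l}$.

 \emph{Rationality.} Choose the forms $G_{ab}$ attached to each $g_l$ with algebraic coefficients. Let $L$ be a number field containing these coefficients, those of the $h_a$, the values of the $(\Phi_l^p)^\sharp$, the field $F$, and $\ee(1/N)$, $\alpha_1$, $\beta_1$, $c$. Suppose that $Q(x) = x^sQ_0(x)$, with $s$ critical and $Q_0$ locally constant with values in a field $L' \supset L$. By Lemma \ref{lem:eis} the $f_{l,Q}$ have coefficients in $L'$, so the right side of \eqref{eq:final} lies in $L'$, by Proposition \ref{prop:trace}. Since $|\alpha_1|_p \ne |\beta_1|_p$, the equations \eqref{eq:final} for two different values of $n$ can be solved for $A(Q)$. Thus $A(Q) \in L'$. In particular $A(\chi) \in L(\nu)$.

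 \emph{Conclusion.} The integer $s = 0$ is critical, so $\Pp$ contains all locally constant functions. By the last two steps, $U \mapsto A(\mathbf{1}_U)$ is a bounded, finitely additive, $L$-valued function of the compact open subsets $U \subset \Zp^\times$. It defines a measure $\Ll_{p,\As}(\Pi) \in \Zp[[\Zp^\times]] \otimes E$, where $E$ is the closure of $L$ in $\Qbar_p$. Integration against this measure agrees with $A$ on the locally constant functions, which are dense in $\Pp$ for the supremum norm. By \eqref{eq:kummer} the two agree on all of $\Pp$, and this is \eqref{eq:main}.
\end{proof}

\end{document}
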